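# Moufang sets of finite Morley rank, and Moufang sets with free root groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that every infinite proper Moufang set of finite Morley rank is the projective line over an algebraically closed field. We prove this unless the root groups have exactly one involution and no central element of order 4. In particular, the conjecture holds for special Moufang sets, for hereditarily proper ones, and for those with nilpotent root groups. We make no assumption on Hua subgroups or simple sections. Outside finite Morley rank, we construct proper Moufang sets with free root groups. This disproves the conjecture that the root groups of a proper Moufang set are nilpotent.

## 1. Introduction

A *Moufang set* $\mathbb M$ is a set $X$, with $|X|\ge3$, together with *root groups* $U_x\le\operatorname{Sym}(X)$ for $x\in X$. Each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and $U_x^g=U_{xg}$ for all $g$ in the *little projective group* $G=\langle U_x:x\in X\rangle$. Moufang sets encode the split BN-pairs of rank one.

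Fix two points $0,\infty$ and put
$$U=U_\infty,\qquad H=G_{0,\infty},\qquad B=G_\infty=U\rtimes H,\qquad N=G_{\{0,\infty\}}.$$
The group $H$ is the *Hua subgroup*, and $\mathbb M$ is *proper* if $H\neq1$. We say that $\mathbb M$ has *finite Morley rank* if $G$, its action and $U$ are interpretable in a structure of finite Morley rank. We call $\mathbb M$ *projective* if $G$ is $\mathrm{PSL}_2(F)$ acting on the projective line over an algebraically closed field $F$.

**Conjecture** ([BN, Question B.17], [W14]). Every infinite proper Moufang set of finite Morley rank is projective.

This would be the analogue of the Hering–Kantor–Seitz theorem [HKS] in the programme around the Cherlin–Zilber conjecture. Split BN-pairs of higher Tits rank are classified; see [Te].

We need two more notions. For $1\ne a\in U$, let $\mu_a$ be the unique element of $U_0aU_0$ swapping $0$ and $\infty$. Identify $U$ with $X\setminus\{\infty\}$ by $u\mapsto 0u$. Then $\mathbb M$ is *special* if the $\mu_a$ commute with inversion on $U\setminus\{1\}$. A subgroup $V\le U$ is a *root subgroup* if $V\cup\{\infty\}$ is invariant under some $\mu_v$ with $1\neq v\in V$; this set then carries an induced Moufang set. A proper $\mathbb M$ is *hereditarily proper* if every infinite definable root subgroup induces a proper Moufang set.

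### Previous results

Nesin [Ne] settled the sharply 3-transitive case. Proper Moufang sets with abelian root groups are special, by Segev [Se]. Among these, De Medts and Tent [DT] settled the case of torsion-free $U$. Wiscons [W10, W11] treated elementary abelian $U$ when $H$ is an *$L$-group*, meaning that its infinite definable simple sections of odd type are algebraic.

For nonabelian $U$, the best results I know are those of Wiscons [W14]. They show that a hereditarily proper Moufang set of odd type is projective in two situations:

- $H$ is nilpotent;
- $H$ is an $L$-group, except possibly when $U$ is simple of degenerate type and $H$ has Prüfer 2-rank at least 2.

Thus even for abelian root groups the conjecture was known only conditionally.

### New results

**Theorem A.** *Let $\mathbb M$ be an infinite Moufang set of finite Morley rank. Then one of the following holds.*

1. *$\mathbb M$ is projective.*
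2. *$G$ is sharply 2-transitive and has a regular normal subgroup.*
3. *$G$ has odd type, $U$ has exactly one involution, and $Z(U)$ has no element of order 4.*

**Corollary B.** *An infinite proper Moufang set of finite Morley rank is projective under any one of the following hypotheses:*

- *(a) it is hereditarily proper;*
- *(b) it is special;*
- *(c) $U$ is nilpotent;*
- *(d) $U$ has no involution, or more than one;*
- *(e) $H$ fixes only two points.*

*Moreover, the infinite Moufang sets of finite Morley rank with nilpotent root groups, proper or not, are exactly those of $\mathrm{PSL}_2(F)$ and $\mathrm{AGL}_1(F)$ with $F$ algebraically closed.*

I do not exclude proper Moufang sets in case 3, so the conjecture remains open in that configuration. Case 3 also contains every infinite non-split sharply 2-transitive group of finite Morley rank. Whether such groups exist is a well-known open problem [Te].

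By Corollary B, either of two conjectures on arbitrary Moufang sets would finish the proof. The first says that the root groups of a proper Moufang set are nilpotent [DST]; it is restated as open in [Gr]. The second says that, apart from a few small examples, root subgroups of proper Moufang sets induce proper Moufang sets ([Se, Conjecture 2]; see [W14, §1]). Both are false.

**Theorem C.**

1. *Every countable group without involutions is the Hua subgroup of a Moufang set whose root groups are free of infinite rank.*
2. *The free group of countably infinite rank is the little projective group of a proper Moufang set.*
3. *There is a proper Moufang set with an infinite root subgroup that induces a non-proper Moufang set.*

Sections 2–6 prove Theorem A and Corollary B. Section 7, which is independent of them, proves Theorem C.

## 2. Background

In Sections 2–6 we work in a group of finite Morley rank, and "definable" includes "interpretable". Groups act on the right. We write $d(A)$ for the definable hull of $A$.

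A *2-torus* is a group $\mathbb Z(2^\infty)^r$, and $r$ is its *Prüfer rank*. A group has *odd type* if its Sylow 2-subgroups are finite extensions of nontrivial 2-tori. It has *even type* if they are infinite of bounded exponent.

We use the basic theory in [BN] freely, including the following.

- Sylow 2-subgroups are conjugate, as are maximal 2-tori.
- The centralizer of a 2-torus has finite index in its normalizer.
- Chains of centralizers are finite.
- A definable subgroup is not properly contained in one of its conjugates.
- A definable group without involutions is 2-divisible, and its elements satisfy $g\in d(g^2)$.

We also need these facts.

**(F1)** In a connected group with no infinite elementary abelian 2-subgroup, every 2-element lies in a 2-torus, and a 2-element centralizing a maximal 2-torus belongs to it. [BBC, Theorem 1], [BuC, Theorem 3 and Corollary 3.1]

**(F2)** If two involutions are not conjugate, some involution commutes with both. [ABC, I.2.20]

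**(F3)** Let $\alpha$ be a definable involutory automorphism of $Q$. If $Q$ is connected and $C_Q(\alpha)$ is finite, or if $Q$ has no involutions and $C_Q(\alpha)=1$, then $\alpha$ inverts $Q$. [ABC, I.10.3 and I.10.4]

**(F4)** If a four-group $\{1,i,j,k\}$ acts definably on a group $Q$ without involutions, then $Q=\langle C_Q(i),C_Q(j),C_Q(k)\rangle$. [BBC, Proposition 9.1]

**(F5)** An infinite definable field is algebraically closed and has no proper infinite definable subring. Hence a definable additive subgroup invariant under infinitely many scalars is zero or the whole field. [BN, Chapter 8]

**(F6)** A proper connected definable subgroup of $\mathrm{PSL}_2(F)$ is solvable, so it fixes a point of the projective line. [Po, Théorème 4]

**(F7)** Let a connected group $Q$ act definably, faithfully and irreducibly on an abelian group $V$. An infinite definable central subgroup of $Q$ generates a definable algebraically closed field $F\subseteq\operatorname{End}(V)$. Over $F$, the space $V$ is finite-dimensional and $Q$ is linear. [ABC, I.4.11]

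From now until Section 7, $\mathbb M$ is an infinite Moufang set of finite Morley rank.

**(M1)** The groups $G,B,H,U$ are connected [W14, Fact 2.4], and $G$ has odd or even type [BoC, Lemma 5.8].

**(M2)** Let $A\le G$ and $Y=\operatorname{Fix}(A)$, with $|Y|\ge3$. For $x\in Y$, the group $C_{U_x}(A)$ is the stabilizer of $Y$ in $U_x$. These groups are the root groups of a Moufang set on $Y$. They generate a group $L_Y$, which is 2-transitive on $Y$ and commutes with the pointwise stabilizer $M_Y$ of $Y$.

If $Y$ is infinite, this Moufang set has finite Morley rank [W14, Fact 2.7]. By (M1), it has odd type if $G$ does, and its root groups have smaller rank than $U$ if $A\ne1$.

**(M3)** Suppose that $\mathbb M$ is proper and that the Moufang set on $Y$ is projective over $F$. Then $L_Y$ is $\mathrm{SL}_2(F)$ or $\mathrm{PSL}_2(F)$, we have $L_Y\cap M_Y=Z(L_Y)$, and the setwise stabilizer of $Y$ is $L_YM_Y$. No such projective $Y$ is properly contained in another. [W14, Proposition 3.4 and Corollary 3.6]

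**(M4)** If $\mathbb M$ is proper and $U$ is abelian, every $\mu_a$ is an involution. [Se], [DST]

Finally, if $G$ has a regular normal subgroup $R$, then case 2 of Theorem A holds. Indeed, $RU$ is transitive and contains $U$, so it contains all root groups. Thus $G=RU$ and $B=U$.

## 3. Three lemmas

**Lemma 3.1.** *The set of $g\in G$ with $\operatorname{Fix}(g)$ finite and nonempty is generic in $G$.*

*Proof.* By 2-transitivity, the sets
$$P=\{(g,x):xg=x\},\qquad P'=\{(g,x,y):x\ne y,\ xg=x,\ yg=y\}$$
both have rank $\operatorname{rk}G$. So the subset of $P$ over which $P'\to P$ has infinite fibres has smaller rank. Its complement in $P$ has rank $\operatorname{rk}G$ and projects to $G$ with finite fibres. ∎

The next lemma is a coset version of the generosity of centralizers of tori [ABC, IV.1.14].

**Lemma 3.2.** *Let $Q$ be connected of odd type, let $R$ be a connected definable normal subgroup, and let $S$ be a maximal 2-torus of $R$. In each coset $Rh$, the elements centralizing a conjugate of $S$ form a generic subset.*

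*Proof.* The subset is definable, so we may pass to a sufficiently saturated elementary extension. There $S$ stays maximal, because $C_R(S)$ has only finitely many involutions by (F1).

The Frattini argument and connectedness give $Q=RC_Q(S)$. Choose $c\in Rh$ centralizing $S$, and put $C=C_R^\circ(S)$. Let $x$ be generic in $Cc$ over $S$ and all other parameters. The ascending chain $C_Q(x^{2^n})$ is constant from some index $m$ on.

For $s\in S$, the element $sx$ has the same type as $x$, so its chain is also constant from $m$ on. For large $n$ we have $(sx)^{2^n}=x^{2^n}$. Therefore
$$C_Q(x)\le C_Q(x^{2^m})=C_Q(s^{2^m}x^{2^m}),$$
and $C_Q(x)$ centralizes $s^{2^m}$. Since $S$ is divisible, $C_Q(x)\le C_Q(S)$.

Hence $W=\{x\in Cc:C_Q(x)\le C_Q(S)\}$ is generic in $Cc$. Commuting maximal 2-tori are equal, so an element of $W$ centralizes no other conjugate of $S$. Consider the map $W\times R\to Rh$ given by $(x,u)\mapsto x^u$. In each fibre, $u$ lies in a single coset of $N_R(S)$. The fibres thus have rank at most $\operatorname{rk}C$, and the image has rank $\operatorname{rk}R$. ∎

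**Corollary 3.3.** *Suppose $G$ has odd type.*

- *(a) Every maximal 2-torus of $G$ fixes a point.*
- *(b) If $U$ contains an involution, then $C_U(h)$ is infinite for every $h\in H$.*

*Proof.* (a) By the two lemmas, a maximal 2-torus centralizes some $g$ with $\operatorname{Fix}(g)$ finite and nonempty. Being divisible, it fixes that set pointwise.

(b) If $C_U(h)$ is finite, then $h^U$ is generic in $Uh$. By Lemma 3.2, $h$ centralizes a maximal 2-torus of $U$. This torus is infinite by (F1), a contradiction. ∎

The last lemma is a form of the classical dihedral argument of Brauer, Fowler and Thompson. We use it three times.

**Lemma 3.4.** *Let $Q$ have odd type, let $R$ be a connected definable subgroup of index 2, and let $w\in Q\setminus R$ be an involution. Suppose that each involution of $Q\setminus R$ commuting with $w$ centralizes at most one involution of $R$. Then $C_R(w)$ contains an involution, and this involution is central in $R$.*

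*Proof.* Let $t$ be any involution of $R$. By (F2), some involution $z$ commutes with $t$ and $w$. One of $z$, $zw$, $t$ is an involution of $C_R(w)$. So $C_R(w)$ has a unique involution $t_0$, and $z\in\{t_0,w,wt_0\}$.

If $z$ is $w$ or $wt_0$, the hypothesis gives $t=t_0$. So in every case $t$ commutes with $t_0$. The $R$-conjugates of $t_0$ therefore generate an elementary abelian 2-group, which is finite. Since $R$ is connected, it centralizes $t_0$. ∎

## 4. Even type

This case follows from the classification in [ABC].

**Proposition 4.1.** *If $G$ has even type and no regular normal subgroup, then $\mathbb M$ is projective.*

*Proof.* Nontrivial normal subgroups are transitive, and a transitive group with transitive centralizer is regular. So every nontrivial normal subgroup has trivial centralizer. In particular, $G$ has no nontrivial abelian normal subgroup. Being connected, it has an infinite definable simple normal subgroup $R$ [ABC, I.7].

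A connected definable 2-group acts trivially on a connected group with finite Sylow 2-subgroups [ABC, I.10.13]. So $R$ has even type. By the main theorem of [ABC], it is algebraic over an algebraically closed field $F$. Connected definable groups of automorphisms of $R$ are inner [BN, Theorem 8.4], so $G=R$.

We show that $B$ is Zariski closed. By Lemma 3.1, some semisimple element has a finite nonempty fixed set. An algebraic maximal torus containing it is divisible, so it fixes a point, say $\infty$. The $B$-conjugates of this torus generate a nontrivial closed normal subgroup of $B$. The normalizer of that subgroup is closed and proper, so it equals the maximal subgroup $B$.

By Knop [Kn], a simple algebraic group acting 2-transitively on the cosets of a closed subgroup is $\mathrm{PGL}_{m+1}(F)$ acting on $\mathbb P^m(F)$. Every nontrivial normal subgroup of $B=F^m\rtimes\mathrm{GL}_m(F)$ contains $F^m$. Each element of $F^m$ fixes a hyperplane pointwise. Since $U$ is regular on $X\setminus\{\infty\}$, we get $m=1$. ∎

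## 5. Root groups without involutions

**Theorem 5.1.** *If $G$ has odd type and $U$ has no involution, then $\mathbb M$ is projective.*

We use induction on $\operatorname{rk}U$. By Corollary 3.3(a), $B$ contains a maximal 2-torus of $G$, and this torus embeds in $B/U\cong H$. So $H$ contains a maximal 2-torus of $G$. Hence $\mathbb M$ is proper, and by (F1) every involution fixes at least two points.

A *line* is an infinite set $\operatorname{Fix}(A)$ with $1\neq A\le G$. By induction, each line is projective, over a field of characteristic different from 2. So (M3) applies to lines, and gives:

**(L)** If $g\ne1$ fixes a line $Y$ pointwise, then $\operatorname{Fix}(g)=Y$.

By (F3), an involution of $H$ either has a line as its fixed set, or inverts $U$ and fixes only $0$ and $\infty$.

### Part I. Some involution fixes exactly two points

Suppose instead that $Y_t=\operatorname{Fix}(t)$ is a line for every involution $t$. Write $L_t,M_t,F_t$ for its groups and its field. For $t\in H$, put $V_t=C_U(t)$.

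**Step 1: four-groups.** This step develops [W14, Proposition 5.3].

Let $E=\{1,i,j,k\}$ be a four-group in $G$. The element $j$ induces an element of $\mathrm{PSL}_2(F_i)$ of order at most 2 on $Y_i$. So $E$ fixes two points, and we may assume $E\le H$.

By (F4), $U=\langle V_i,V_j,V_k\rangle$. If $j\in M_i$, then (L) gives $V_i=V_j=V_k=U$, which is absurd. Thus $E\cap M_x=\langle x\rangle$ for $x=i,j,k$. The three lines are distinct, and by (L) the groups $M_x$ intersect pairwise trivially.

It follows that $C_H(E)$, acting by scalars on $V_i$ and $V_j$, embeds in $F_i^\times\times F_j^\times$. Let $T$ be its group of 2-elements. The involutions of $T$ are $i,j,k$.

The group $L_x\cap H\cong F_x^\times$ is central in $(L_x\cap H)M_x$, the stabilizer of $Y_x$ in $H$. So it centralizes $E$, and its 2-torus $T_x\cong\mathbb Z(2^\infty)$ lies in $T$.

We claim that $T\cong\mathbb Z(2^\infty)^2$. This is clear if $i\in T_i$ and $j\in T_j$. Otherwise, say $j\notin T_j$. By (F1), $j$ lies in a 2-torus $S\le H$. This torus stabilizes $Y_j$, so it centralizes $T_j$. The 2-torus $ST_j$ contains $E$, so it lies in $T$ and has Prüfer rank 2. This proves the claim.

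Put $D_x=T\cap M_x$. Since $T_x$ induces all scalars of 2-power order on $V_x$, we have $T=T_xD_x$. So $D_x$ is infinite. Its only involution is $x$, whence $D_x\cong\mathbb Z(2^\infty)$.

Choose $r_x\in L_x$ swapping $0$ and $\infty$. It inverts $T_x$ and centralizes $D_x$. Hence it normalizes $T$ and $E$, and for $y\in T$,
$$yy^{r_x}\in D_x,\qquad y^{-1}y^{r_x}\in T_x.$$
Suppose $r_i$ centralizes $j$ and $k$. Then it normalizes $D_j$ and $D_k$, and acts on each as the identity or as inversion. The first formula excludes the identity. The second then puts both $j$ and $k$ in $T_i$, which is impossible.

Therefore $r_i$ swaps $j$ and $k$. Similarly, $r_j$ swaps $i$ and $k$. So *the element $r_ir_j\in H$ permutes $i,j,k$ cyclically*.

The involution of $T_i$ is centralized by $r_i$, so it is $i$. Thus $i\in L_i\cap M_i$ and $L_i\cong\mathrm{SL}_2(F_i)$. For $1\neq a\in V_i$, the element $\mu_a\in L_i$ then has order 4. By (M4), *$U$ is nonabelian*.

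**Step 2: if $i$ lies in a four-group, no other line shares three points with $Y_i$.**

Keep the notation of Step 1, and let $1\ne a\in V_i$. We show that $C_U(a)=V_i$.

The group $C_U(a)$ is $E$-invariant, since $E$ sends $a$ to $a^{\pm1}$. If it is larger than $V_i$, then by (F4) it meets, say, $V_j$ nontrivially. This intersection is invariant under $D_i$, which acts faithfully by scalars on $V_j$. By (F5), $V_j$ centralizes $a$. Conjugating by $L_i\cap H$ gives $[V_i,V_j]=1$. Cyclic symmetry now makes $U$ abelian, a contradiction.

Let a line $Y$ share three points with $Y_i$. Using $L_i$, we may take these to be $0$, $\infty$ and $0a$. The root group of $Y$ at $\infty$ is abelian and contains $a$, so it lies in $V_i$. By (L), $Y=Y_i$.

**Step 3: if $w\in N\setminus H$ is an involution, $C=C_H(w)$ has at most one involution.**

The group $C$ fixes $0\notin Y_w$. So by (L) it acts faithfully on $Y_w$, as a definable subgroup of $\mathrm{PSL}_2(F_w)$.

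Let $t\in C$ be an involution. Step 1, applied to $\langle t,w\rangle$, gives a 2-torus $D_t\ni t$ that centralizes $w$ and fixes $Y_t$ pointwise. Since $0,\infty\in Y_t$, we have $D_t\le C$. Hence $t\in C^\circ$.

Suppose $C$ has two involutions. By (F6), $C^\circ$ either fixes a point of $Y_w$ or is all of $\mathrm{PSL}_2(F_w)$. In both cases, there are distinct involutions $t,t'\in C$ with a common fixed point in $Y_w$. They also fix $0$ and $\infty$, so $Y_t=Y_{t'}$ by Step 2. But an involution of $\mathrm{PSL}_2(F_w)$ is determined by its fixed points. So $t=t'$, a contradiction.

**Step 4: contradiction.**

By 2-transitivity, $N\setminus H$ contains an involution $w$. Step 3 and Lemma 3.4 give an involution $t\in Z(H)$ commuting with $w$. The four-group $\langle t,w\rangle$ fixes two points of $Y_t$. Conjugating it by $L_t$, we obtain a four-subgroup of $H$ containing $t$. By Step 1, $H$ permutes its involutions transitively, contradicting $t\in Z(H)$.

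### Part II. Identification

We now have an involution $\iota\in H$ inverting $U$. Write the abelian group $U$ additively, and identify $X$ with $U\cup\{\infty\}$.

The involution $\iota$ is the only one with fixed set $\{0,\infty\}$. So each pair of points is the fixed set of exactly one involution, whose centralizer is the setwise stabilizer of the pair. For $0\ne a\in U$, let $w_a$ be the involution with fixed set $\{a,-a\}$. It commutes with $\iota$, so it swaps $0$ and $\infty$. For $h\in H$ we have $w_a^h=w_{ah}$.

**Step 5: $\iota$ is the only involution of $H$, and $H$ is transitive on $U\setminus\{0\}$.**

Suppose $t\in H$ is another involution. Then $\operatorname{Fix}(t)$ and $\operatorname{Fix}(\iota t)$ are lines meeting only in $\{0,\infty\}$. Take $0\neq a\in C_U(t)$. The involution $\iota t$ swaps $a$ and $-a$, so it commutes with $w_a$. By (M3), $w_a$ has a fixed point on $\operatorname{Fix}(\iota t)$. But neither $a$ nor $-a$ lies on that line, a contradiction.

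Thus maximal 2-tori of $G$ have Prüfer rank 1. Let $P$ be a Sylow 2-subgroup of $N$ containing $w_a$, and let $T\le H$ be its maximal 2-torus. By (F1), $C_P(T)=T$. The only nontrivial automorphism of $T$ of finite order is inversion. Hence
$$P=T\rtimes\langle w_a\rangle,\qquad\text{with $w_a$ inverting $T$.}\tag{1}$$
All elements of $Tw_a$ are $T$-conjugate. By Sylow conjugacy, every 2-element of $N\setminus H$ is $H$-conjugate to $w_a$. In particular, all the $w_b$ are $H$-conjugate. Since $\iota\in H$, transitivity follows.

If the stabilizer $H_a$ is trivial, then $G$ is sharply 3-transitive, and $\mathbb M$ is projective by Nesin's theorem [Ne]. So assume $H_a\neq1$. We will derive a contradiction. Note that $H_a$ has no involutions.

**Step 6: no 2-element of $G$ inverts a nontrivial element $h\in H_a$.**

We first show that $C_U(h)$ is infinite. By transitivity, $U$ is torsion-free or has prime exponent $p$. The first case is clear, since $a\in C_U(h)$.

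In the second case, suppose $\phi=h-1$ has finite kernel. Then $\phi$ is surjective, since $U$ is connected. So the finite groups $K_n=\ker\phi^n$ increase strictly. Each is normalized by $d(h)$, hence centralized by $d(h)^\circ$. Thus one power $h^m$, with $m\ge1$, centralizes every $K_n$.

Let $q$ be the largest power of $p$ dividing $m$. Since $h$ acts on each $K_n$ as a $p$-element, $\phi^q=h^q-1$ kills every $K_n$. This contradicts strict increase.

So $Y=\operatorname{Fix}(h)$ is a line. As $M_Y\le H_a$ has no involutions, the stabilizer of $Y$ is $L_Y\times M_Y$. A 2-element inverting $h$ stabilizes $Y$, so it lies in $L_Y$ and centralizes $h$. Then $h^2=1$, a contradiction.

**Step 7: $Y_a=\operatorname{Fix}(H_a)$ is a line, and $w_a$ inverts exactly one nontrivial 2-torus of $H$.**

By (1), $w_a$ inverts some nontrivial 2-torus $T\le H$. We show that any such $T$ centralizes $H_a$.

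Suppose $j\in T$ and $j^2$ centralizes $H_a$. Then $H_a$ centralizes $w_aj^2=w_a^j=w_{aj}$. It therefore stabilizes $\{aj,-aj\}$, and being 2-divisible it fixes $aj$. So $H_a\le H_a^j$, and $j$ normalizes $H_a$. For $h\in H_a$, the element $j$ inverts $h^{-1}h^j$, which is trivial by Step 6. Induction on the order of $j$ now shows that $T$ centralizes $H_a$.

Hence $Y_a$ contains the infinite set $aT$, and is a line. Its stabilizer is $L_{Y_a}\times H_a$ and contains $T$. So $T$ is the unique nontrivial 2-torus of $L_{Y_a}\cap H$. Denote it by $T_a$.

**Step 8: $T_a$ is central in $H$.**

Otherwise $Z=T_a\cap Z(H)$ is finite. It is normal in $N$ and lies in every $T_b$. We apply Lemma 3.4 to $H/Z<N/Z$.

By Step 5, an involution of $N/Z$ outside $H/Z$ has the form $w_bZ$. Suppose it commutes with an involution $jZ$ of $H/Z$. Then $\langle j,w_b\rangle Z$ is a 2-group. By (1) and Step 7, it lies in $T_b\langle w_b\rangle$. So $jZ$ is the unique involution of $T_b/Z$.

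Lemma 3.4 now shows that the involution $jZ$ of $T_a/Z$ is central in $H/Z$. Then $j$ has finitely many $H$-conjugates. Since $H$ is connected, $j\in Z$, a contradiction.

**Step 9: contradiction.**

All the $T_a$ now equal one central torus $T$. By (F7), $d(T)$ generates an algebraically closed field $F$, over which $U$ is finite-dimensional and $H$ is linear.

Let $0\neq c\in U$. The group $d(T)$ acts on $C_U(H_c)$ by scalars of the field of the line $Y_c$. By (F5), restriction identifies $F$ with that field. Hence $Y_c=cF\cup\{\infty\}$, with its usual projective structure.

Let $w$ be any of the $w_a$. Choose $h\in H$ with $cwh=c$. Then $wh$ normalizes $H_c$, so it stabilizes $Y_c$. It swaps $0,\infty$ and fixes $c$, so it induces $c\lambda\mapsto c\lambda^{-1}$. Since $h$ is linear,
$$(c\lambda)w=(cw)\lambda^{-1}\qquad(c\ne0,\ \lambda\in F^\times).$$
Regard $\lambda$ as a permutation of $X$ fixing $\infty$. The formula says that $w\lambda w=\lambda^{-1}$. So $\lambda$ normalizes $U_\infty$ and $U_0=U_\infty^w$, and hence the group $G$ they generate. Therefore $\lambda^2=ww^\lambda\in G$. As $F$ is algebraically closed, $H$ contains all nonzero scalars.

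Now take nonzero $a,b\in U$. The element $w_aw_b\in H$ has an eigenvector $c$, with eigenvalue $\lambda^2$, say. Then $\lambda^{-2}w_aw_b$ lies in $H_c$ and is inverted by $w_a$. By Step 6 it is trivial. Thus
$$w_b=w_a\lambda^2=w_a^\lambda=w_{a\lambda},$$
and $b=\pm a\lambda$. So $U=aF$ and $H_a=1$. This contradiction proves Theorem 5.1. ∎

## 6. Root groups with involutions

Throughout this section, $G$ has odd type.

**Proposition 6.1.** *The group $U$ has at most one involution.*

*Proof.* We use induction on $\operatorname{rk}U$, and assume that $U$ has an involution.

*Case 1: $H$ has no involutions.* Let $w,w'$ be involutions swapping $0$ and $\infty$, and put $h=ww'\in H$. By Corollary 3.3(b) and (M2), some $r\in C_G(h)$ swaps $0$ and $\infty$. Then $g=wr\in H$ inverts $h$. But $g\in d(g^2)$ centralizes $h$. So $h^2=1$, and $h=1$.

Thus each pair of points is swapped by exactly one involution. Let $i\in U$ be an involution. By 2-transitivity, all involutions are conjugate to $i$, and $C_G(i)\le B$ is transitive on $X\setminus\{\infty\}$.

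The group $G_{0,0i}$ centralizes $i$, so it lies in $H$. Being conjugate to $H$, it equals $H$. Hence $C_G(i)=B$. Every involution of $U$ is $B$-conjugate to $i$, so it equals $i$.

*Case 2: $H$ contains an involution $t$.* By (F1), $t$ lies in a maximal 2-torus of $B$. So it centralizes a maximal 2-torus $S\ne1$ of $U$. By induction, $C_U(t)$ has a unique involution $i$. The same argument applies to any involution $z$ fixing at least two points:

(α) For each $m\in\operatorname{Fix}(z)$, the group $C_{U_m}(z)$ has a unique involution $i_m^{(z)}$.

The map $(m,x)\mapsto(x,xi_m^{(z)})$ is an equivariant self-map of the set of ordered pairs of distinct points of $\operatorname{Fix}(z)$. The group $C_G(z)$ is transitive on these pairs, and a definable subgroup is not properly contained in a conjugate. So the map is bijective. In other words:

(β) Any two points of $\operatorname{Fix}(z)$ are swapped by exactly one of the $i_m^{(z)}$.

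Choose $x\notin\operatorname{Fix}(t)$ and an involution $j\in U_x$. Since $j$ has only one fixed point, it is not conjugate to $t$. By (F2), some involution $z$ commutes with $j$ and $t$. Then $z$ fixes $x$ and $xt$.

Let $k=i_m^{(z)}$ swap these two points. By uniqueness in (β), $t$ centralizes $k$, and so fixes $m$. Thus $kt$ is an involution fixing the distinct points $m$ and $x$.

Since $C_G(t)$ is transitive on $\operatorname{Fix}(t)$, we may assume that $m=\infty$, so that $k=i$. Applying (α) to $it$, we see that $C_U(it)$ has a unique involution.

The only involutions of $Ut$ commuting with $t$ are $t$ and $it$. So Lemma 3.4 applies to $U<U\langle t\rangle$, and gives $i\in Z(U)$. By (F1), every involution of $U$ is $U$-conjugate into $S$, whose only involution is $i$. Hence $i$ is the only involution of $U$. ∎

**Proposition 6.2.** *If $Z(U)$ contains an element $s$ of order 4, then $G$ has a regular normal subgroup.*

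*Proof.* By Proposition 6.1, maximal 2-tori of $U$ have Prüfer rank 1. By (F1), $s$ and $s^{-1}$ are the only elements of order 4 in $U$. So the connected group $B$ centralizes $s$. There are therefore conjugates $s_x\in U_x$ with $s_\infty=s$ and $s_x^g=s_{xg}$. Put $i_x=s_x^2$ and $i=i_\infty$.

*Step 1: a sharply 2-transitive section.* Let $Y=\operatorname{Fix}(H)$ and $V=C_U(H)$, so that $s\in V$. By (M2), $\bar L=C_G(H)/Z(H)$ is sharply 2-transitive on $Y$, with point stabilizer $V$. Its involutions are the images of the $i_y$ with $y\in Y$. We use the standard analysis of translations, as in [BN, §11.4].

Work in $\bar L$, and put $\sigma=ii_0$ and $\bar A=C_{\bar L}(\sigma)$. Distinct involutions of $\bar L$ agree at no point of $Y$, so $\sigma$ has no fixed point. Each involution has a unique fixed point, so $\bar A$ contains no involution.

The involution $i$ inverts $\sigma$, so it normalizes $\bar A$. The group $C_{\bar A}(i)$ fixes $0$ and $\infty$, so it is trivial. By (F3), $\bar A$ is abelian and inverted by $i$.

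If $1\ne a\in\bar A$, then $ia=i_y$ for some $y\ne\infty$. So $a=\sigma^v$, where $v\in V$ sends $0$ to $y$. Then $\bar A\le C_{\bar L}(a)=\bar A^v$, and $v$ normalizes $\bar A$. Hence $V_1=N_V(\bar A)$ acts regularly on $\bar A\setminus\{1\}$.

We claim that $s\in V_1$. If $Y$ is finite, then $\bar A$ is the abelian Frobenius kernel of $\bar L$, and $V_1=V$.

If $Y$ is infinite, Lemma 3.1 shows that $\sigma^{\bar L}$ is not generic, so $\bar A$ is infinite. By transitivity of $V_1$, it is connected. By regularity, $V_1$ is connected too. Since $i\in V_1$, (F1) gives an element of order 4 in $V_1$. So again $s\in V_1$.

*Step 2: lifting to $G$.* Let $\tilde A$ be the preimage of $\bar A$ in $C_G(H)$. Write $\bar A$ and $Z(H)$ additively. Commutators in $\tilde A$ define an alternating, biadditive, $V_1$-invariant map $\beta:\bar A\times\bar A\to Z(H)$.

Since $s$ is central in $V_1$ and $s^2$ acts as $-1$, the map $\gamma(a,b)=\beta(a,b^s)$ is symmetric and $V_1$-invariant. So $\gamma(a,a)$ has one value $c$ for all $a\ne0$. For such $a$, we have $a+a^s\neq0$ and $\gamma(a,a^s)=0$. Hence
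$$c=\gamma(a+a^s,a+a^s)=2c.$$
Thus $c=0$, and polarization gives $2\gamma=0$. As $\bar A$ is 2-divisible, $\gamma=0$. Therefore $\tilde A$ is abelian.

Put $A=\{a^{-1}a^i:a\in\tilde A\}$. This subgroup is a homomorphic image of $\bar A$, so it is 2-divisible. It is normalized by $s$ and inverted by $i$. It maps onto $\bar A$, so it moves $\infty$.

*Step 3: products of three involutions.* On $A$ we have $(1-s)(1+s)=1-s^2=2$. So $1-s^e$ is surjective for $e=1,2,3$, and consequently
$$s^eA=\{(s^e)^a:a\in A\}=\{s_z^e:z\in\infty A\}.$$
By 2-transitivity, we obtain the following rule. If none of $e,f,e+f$ is divisible by 4, then for all $x,y\in X$ there is $z$ with $s_x^es_y^f=s_z^{e+f}$.

Applying this rule three times gives, for suitable points $p,q,r$,
$$i_xi_yi_z=s_x(s_xs_y^2)s_z^2=s_x(s_p^3s_z^2)=s_xs_q=i_r.$$
So $I=\{i_x:x\in X\}$ satisfies $III\subseteq I$. It follows that $II=iI$ is a nontrivial normal subgroup of $G$. It is inverted by $i$, hence abelian, hence regular. ∎

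**Proof of Theorem A.** By (M1), $G$ has even or odd type. Proposition 4.1 handles even type. In odd type, use Theorem 5.1 if $U$ has no involution, and Propositions 6.1 and 6.2 otherwise. ∎

**Proof of Corollary B.** We show that each hypothesis excludes case 3. This is clear for (d). For (e), note that $H$ centralizes the unique involution $i$ of $U$, and so fixes the point $0i$. For (c), the 2-tori of a connected nilpotent group are central, so (F1) would give a central element of order 4.

For (a), assume case 3. Choose $A\le H$ such that $V=C_U(A)$ is infinite of least possible rank. Then $V$ is connected and contains $i$. Apply Corollary 3.3(b) to the induced Moufang set. If $h\in H$ induces an element of its Hua subgroup, then $C_V(h)$ is infinite, and so equals $V$ by minimality. Thus the induced Moufang set is not proper.

Hypothesis (b) implies (a); see [W14, §3].

Finally, suppose $U$ is nilpotent and case 2 holds. The regular normal subgroup $R$ of a sharply 2-transitive group is abelian [Te, Theorem 4.11], so $R=C_G(R)$ is definable. By (F7), $U$ is an irreducible linear group on $R$ over an algebraically closed field $F$. By the Lie–Kolchin theorem, $\dim_FR=1$. Hence $G=\mathrm{AGL}_1(F)$. ∎

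## 7. Proper Moufang sets with free root groups

We now drop all model-theoretic assumptions. The construction has two parts. First we build a 2-transitive group with a prescribed two-point stabilizer. For this we adapt the partial actions that Tent and Ziegler [TZ] used for the sharply 2-transitive groups of Rips, Segev and Tent [RST]. Then we obtain root groups by lifting the action to a principal $H$-bundle.

**Theorem 7.1.** *Let a countable group $\Gamma$ act 2-transitively, not necessarily faithfully, on a set $X_0$ containing two points $0,\infty$. Put $H=\Gamma_{0,\infty}$. Assume that no involution of $\Gamma$ fixes a point, and that $\Gamma_\infty=W\rtimes H$.*

*Then there is a Moufang set on a set $X\supset X_0$ with Hua subgroup $H$ and little projective group*
$$G=\langle\Gamma,f_1,f_2,\ldots\mid [f_n,C_n]=1\rangle,$$
*where each $C_n\le\Gamma$ has order at most 2. The action extends that of $\Gamma$, and $\Gamma$ acts freely on $X\setminus X_0$. The root group $U$ contains $W$ and maps onto a free group of infinite rank. If $W=1$, then $U$ is free.*

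*Proof.* Let $X$ be the union of $X_0$ and a countably infinite family of free $\Gamma$-orbits. A *pair* means a two-element subset of $X$. Put $p_0=\{0,\infty\}$. The setwise stabilizer $\Gamma_p$ of a pair $p\not\subseteq X_0$ has order at most 2. Every subgroup of $\Gamma$ of order at most 2 acts freely on $X$.

*Stages.* A *stage* consists of finitely many letters $f$. Each letter comes with a subgroup $C_f\le\Gamma$ of order at most 2 and a finite $C_f$-equivariant partial injection of $X$.

Form a graph whose vertices are the pairs. It has edges $p\to p\gamma$ for $\gamma\in\Gamma$, and edges $p\to pf$ for $p\subseteq\operatorname{dom}f$. Edges may be traversed backwards. Multiplying labels gives each path a *value* in the group generated by $\Gamma$ and the letters, subject to the relations $[f,C_f]=1$.

Call $p$ a *base pair* if every closed path at $p$ has value in $\Gamma_p$. A $\Gamma$-translate of a base pair is a base pair. Call the stage *good* if $p_0$ is a base pair and every component contains a base pair. The empty stage is good. Two operations preserve goodness.

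*Extending a letter.* Let $x\notin\operatorname{dom}f$. Choose a free orbit $y\Gamma$ that avoids $x$ and the domains and ranges of all letters. Set $(xc)f=yc$ for $c\in C_f$.

Consider a path between pairs disjoint from $y\Gamma$. It can visit pairs meeting $y\Gamma$ only in excursions
$$p\longrightarrow pf\longrightarrow pf\gamma=p'f\longrightarrow p'.$$
Both $pf$ and $p'f$ meet $y\Gamma$ in nonempty subsets of $yC_f$. Freeness gives $\gamma\in C_f$. So $p'=p\gamma$, and the excursion has value $f\gamma f^{-1}=\gamma$. It can therefore be replaced by an old edge.

Thus old base pairs disjoint from $y\Gamma$ remain base pairs. A component all of whose pairs meet $y\Gamma$ is a single $\Gamma$-orbit with no other edges. So the new stage is good. We extend $f^{-1}$ in the same way.

*Joining a component.* Let $p$ be a base pair in a component not containing $p_0$. If $\Gamma_p\ne1$, its involution swaps two points of $X_0$. After translating $p$, we may assume that it swaps $0$ and $\infty$.

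Add a letter $f$ with $C_f=\Gamma_p$, mapping $p_0$ onto $p$ by either bijection. This adds a single edge, which joins two distinct components. An excursion from $p_0$ across that edge has value in $f\Gamma_pf^{-1}=\Gamma_p\le\Gamma_{p_0}$. So the new stage is good.

We single out one use of this operation. Let $y$ lie in an unused free orbit. The pairs $\{\infty,y\}$ and $\{0,y\}$ have trivial stabilizers, and their $\Gamma$-orbits are distinct components. We may join both, using letters
$$a:(\infty,0)\mapsto(\infty,y),\qquad b:(0,\infty)\mapsto(0,y).$$

*The limit.* Interleave countably many operations so that every letter becomes a permutation and every pair is joined to $p_0$. Also perform the last construction infinitely often, producing letters $a_k,b_k$ for $k\ge0$.

We obtain an action of a group $G$ of the stated form, transitive on pairs. A word stabilizing $p_0$ traces a closed path at some finite stage, so $G_{p_0}=\Gamma_{p_0}$. Hence $G$ is 2-transitive and $G_{0,\infty}=H$. The action is faithful, because $H$ acts freely on $X\setminus X_0$.

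*The root groups.* Let $W\backslash\Gamma$ be the set of right cosets of $W$, and put
$$P=(W\backslash\Gamma)\ \sqcup\ \bigl(H\times(X\setminus X_0)\bigr).$$
Project $P$ to $X$ by $W\gamma\mapsto\infty\gamma$ and $(h,x)\mapsto x$. The group $H$ acts on $P$ from the left, regularly on each fibre $P_x$. This commutes with the natural right action of $\Gamma$.

Lift each letter $f$ to a permutation of $P$ commuting with the left $H$-action and with $C_f$. Since $C_f$ acts freely on $X$, we may prescribe the $H$-equivariant bijection $P_x\to P_{xf}$ arbitrarily for one $x$ in each $C_f$-orbit. Any such choice gives an action of $G$ on $P$.

Let $U_x$ be the pointwise stabilizer of $P_x$. Then $U_x^g=U_{xg}$. Let $e\in P_\infty$ be the coset $W$. The formula $eg=\chi(g)e$ defines a homomorphism $\chi:G_\infty\to H$. It is the identity on $H$, and its kernel is $U_\infty\ge W$. So $G_\infty=U_\infty\rtimes H$, and $U_\infty$ is regular on $X\setminus\{\infty\}$. We have a Moufang set.

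*Generation.* Enumerate $H$ as $h_0=1,h_1,\ldots$, allowing repetitions, and fix $e'\in P_0$. Choose the lifts so that $a_k$ fixes $P_\infty$ pointwise, $b_k$ fixes $P_0$ pointwise, and
$$e\,b_ka_k^{-1}=h_ke'.$$
Then $a_k\in U_\infty$ and $b_k\in U_0$. The element $b_ka_k^{-1}a_0b_0^{-1}$ fixes $\infty$, and $\chi$ sends it to $h_k$. So the transitive group generated by the root groups contains $G_\infty$, and hence equals $G$.

Killing $\Gamma$ and all letters except the $a_k$ maps $U$ onto the free group on the $a_k$. Finally, if $W=1$, then $\Gamma$ acts freely on $P$. So $U$ meets every conjugate of $\Gamma$ trivially. It therefore acts freely on the Bass–Serre tree of the multiple HNN extension $G$, and is free. ∎

**Proof of Theorem C.** For part 1, let $\Gamma=H\times\mathbb Z/2$ act on two points through its second factor. Here $W=1$.

For part 2, let $\Gamma=\mathbb Z$ act transitively on two points. All the $C_n$ are trivial, so $G$ is free of countably infinite rank. The Hua subgroup is $2\mathbb Z\ne1$.

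For part 3, let $F$ be a countably infinite field of characteristic 2. Let $\Gamma=\mathrm{AGL}_1(F)\times\mathbb Z/3$ act on the affine line $X_0$ through its first factor. Its involutions are translations, so Theorem 7.1 applies with $H=\mathbb Z/3$ and $W=F^\times$. In the resulting proper Moufang set, $\operatorname{Fix}(H)=X_0$. So $C_U(H)=W$ is an infinite root subgroup. The induced little projective group is $\mathrm{AGL}_1(F)$, which is sharply 2-transitive. ∎
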